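\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\B}{\overline{B}}
\newcommand{\del}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\HH}{{\mathcal H}}

\begin{document}
\title{On strongly convex metric spaces without ramifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric space is called strongly convex if any two of its points are joined
by exactly one segment. Bing and Borsuk asked whether a finite dimensional
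strongly convex compactum whose segments do not branch has to be a cell. Since
the work of Rolfsen (1968) this has been known up to dimension three. We prove
it in dimension four. The argument is local, and it extends Thurston's theorem
on 4-dimensional Busemann $G$-spaces to spaces whose segments are not assumed
to be prolongable. In every finite dimension we show that such a compactum is
the cone over a locally homogeneous generalized homology sphere, and that it
is a cell as soon as the metric balls are convex near a single point.
\end{abstract}

\vspace{0.5cm}
\noindent
A compact convex subset of a Euclidean space is a cell. The usual proof picks
a point in the relative interior of the set and projects radially onto a small
sphere around that point. It relies on the ambient linear structure twice:
first to find an interior point, and then to recognize the sphere.

\vspace{0.2cm}
\noindent
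Two properties of a convex set make sense in an arbitrary metric space. Two
points lie on a unique shortest path, and a shortest path can be continued in
at most one way. Here we study whether these two properties alone force a
finite dimensional compactum to be a cell. No curvature condition is imposed,
and the space is not assumed to be a manifold.

\vspace{0.2cm}
\noindent
The first half of the classical proof survives in all dimensions. A minimal
carrier of a top dimensional cohomology class cannot be pushed off any of its
points by a small homotopy. When this is applied to the homotheties along
segments, it shows that such a carrier is open and that segments can be
prolonged through it. The space thus acquires an interior, and it becomes the
cone over a small metric sphere.

\vspace{0.2cm}
\noindent
The second half is more delicate. The distance from a point of the sphere cuts
it into homology manifolds of codimension two in the space. In dimension four
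these are ordinary 2-spheres, and they vary regularly enough to identify the
metric sphere with $S^3$. In higher dimensions we prove that the metric sphere
looks the same at all of its points. Hence a single Euclidean point suffices,
and we find one when small balls are convex.

\tableofcontents

\section{Statements of the results}

\noindent
By a {\em segment} in a metric space $(X,d)$ we mean an isometric image of a
compact interval. Dimension always means covering dimension.

\begin{definition}
The space $X$ is {\em strongly convex} if any two of its points are the
endpoints of exactly one segment. It is {\em without ramifications} if,
whenever two segments start at the same point and share a non-degenerate
initial subsegment, one of them contains the other. A space with both
properties is called {\em s.c.w.r.}
\end{definition}

\begin{remark}
For a strongly convex space the second condition is often phrased by asking
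that $y$ be determined by $x$ and the midpoint of $x$ and $y$. The two
formulations are equivalent.
\end{remark}

\noindent
The following question goes back to R.H.~Bing and K.~Borsuk (see
\cite{Ro,Nu}):

\begin{question}\label{Q}
Is every compact s.c.w.r.\ space of finite dimension $n$ homeomorphic to the
closed $n$-ball?
\end{question}

\noindent
A.~Lelek and W.~Nitka (\cite{LN}) gave a positive answer for $n\leq 2$, and
D.~Rolfsen (\cite{Ro}) for $n=3$. In higher dimensions the known answers need
additional hypotheses. Rolfsen treated spaces which are assumed to be
manifolds, for $n\neq 4,5$. Later E.~Nunnally (\cite{Nu}) treated spaces in
which the join of a point and a segment is always convex. Our main result is:

\begin{theorem}\label{T:cell}
A compact s.c.w.r.\ space of dimension $4$ is homeomorphic to the closed
$4$-ball.
\end{theorem}

\begin{remark}
Ramifications have to be excluded, as trees show. If they are allowed, then in
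dimensions at least $5$ there are even strongly convex compact manifolds other
than balls (see \cite{AB}).
\end{remark}

\noindent
The proof only uses short segments, and so it yields a local statement.

\begin{definition}
An open set $U\subset X$ is {\em simple} if any two points of $U$ are the
endpoints of exactly one segment of $X$, and all these segments lie in one
compact subset of $X$. The space $X$ is {\em locally s.c.w.r.} if it is
connected, locally compact, without ramifications and covered by simple open
sets.
\end{definition}

\begin{theorem}\label{T:local}
A locally s.c.w.r.\ space of dimension $4$ is a topological manifold, possibly
with boundary.
\end{theorem}

\begin{remark}
Busemann's $G$-spaces (\cite{Bu}) are locally s.c.w.r., and satisfy in
addition an axiom saying that short segments can be prolonged. They were shown
to be manifolds by B.~Krakus (\cite{Kr}) in dimension $3$ and by P.~Thurston
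(\cite{Th}) in dimension $4$. Theorem \ref{T:local} removes the prolongation
axiom from Thurston's theorem. The idea of slicing a small sphere into
homology surfaces by a second distance function is Thurston's, and it is also
used for CAT(0) spaces in \cite{LNS}. Once prolongation is available on an
open set, our section~4 amounts to a local form of his theorem. Since he works
with complete spaces, we give a full proof.
\end{remark}

\noindent
We turn next to arbitrary dimensions. A space is {\em locally homogeneous} if
any two of its points have open neighborhoods related by a homeomorphism which
takes one point to the other. A {\em Euclidean point} is a point with a
neighborhood homeomorphic to a Euclidean space.

\begin{theorem}\label{T:structure}
Let $X$ be a locally s.c.w.r.\ space of finite dimension $n\geq 2$. There is a
compact, locally homogeneous ANR homology $(n-1)$-manifold $S$, with the
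homology of $S^{n-1}$, such that:
\begin{enumerate}
\item every point of $X$ has a neighborhood homeomorphic to an open subset of
$S\times(0,1]$;
\item if $X$ is compact and strongly convex, then it is homeomorphic to the
cone over $S$;
\item if $S$ has one Euclidean point, then it is homeomorphic to $S^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
One takes for $S$ a small metric sphere. For finite dimensional $G$-spaces the
homological assertions are in \cite{Th}. The homogeneity of small spheres was
obtained by V.~Berestovskii, D.~Halverson and D.~Repov\v{s} (\cite{BHR}) for
$G$-spaces having balls which remain starlike when the center is perturbed. The
local statement above needs no such assumption.
\end{remark}

\begin{theorem}\label{T:convex}
Let $X$ be a locally s.c.w.r.\ space of finite dimension $n\geq 2$. Suppose
that there is a nonempty simple open set $O$ such that
\[ d(p,z)\leq\max\{d(p,x),d(p,y)\} \]
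whenever $p,x,y\in O$ and $z$ lies on the segment from $x$ to $y$. Then $X$ is
a topological manifold, possibly with boundary. If $X$ is compact and strongly
convex, then it is homeomorphic to the closed $n$-ball.
\end{theorem}

\begin{remark}
The hypothesis holds under an upper curvature bound in the sense of
Alexandrov, and under non-positive curvature in the sense of Busemann.
Non-positively curved $G$-spaces are manifolds by a theorem of P.~Andreev
(\cite{An}, see also \cite{FG}). Berestovskii (\cite{Be}) used convex balls and
distance coordinates to prove finite dimensionality. Our proof uses a variant
of the barycentric simplices of B.~Kleiner (\cite{Kl}).
\end{remark}

\noindent
We do not settle Question \ref{Q} for $n\geq 5$ without a convexity
assumption. By Theorem \ref{T:structure}, what is missing is one Euclidean
point on one small sphere.

\subsection*{Outline of the paper}

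\noindent
In section 2 we construct the interior of $X$ and prolong segments through it.
Section 3 describes $X$ in terms of its small spheres and computes their
homology.

\vspace{0.2cm}
\noindent
Theorems \ref{T:cell} and \ref{T:local} are proved in section~4. Theorems
\ref{T:structure} and \ref{T:convex} are proved in section~5, which is
independent of section~4.

\section{On the prolongation of segments}

\subsection{Preliminaries}

\noindent
From now on $X$ is a locally s.c.w.r.\ space of finite dimension $n\geq 2$. Being
connected and locally compact, it is separable. A compact s.c.w.r.\ space is a
simple subset of itself, so this case is included. We write $B(x,r)$,
$\B(x,r)$ and $S(x,r)$ for open balls, closed balls and spheres.

\vspace{0.2cm}
\noindent
Let $U$ be simple. For $x,y\in U$ we denote by $[x,y]$ the segment joining
them. For $t\in[0,1]$, let $m(x,y,t)$ be its point at distance $t\,d(x,y)$ from
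$x$. Every subsegment of $[x,y]$ is the only segment between its endpoints, since
another one could be substituted for it. If $x,y,z\in U$, then $y\in[x,z]$ if
and only if $d(x,z)=d(x,y)+d(y,z)$.

\begin{lemma}\label{L:m}
The map $m:U\times U\times[0,1]\to X$ is continuous. For $x\in U$ and $t>0$
the homothety $y\mapsto m(x,y,t)$ is injective.
\end{lemma}

\begin{proof}
Continuity follows from the Arzel\`a-Ascoli theorem and the uniqueness of
segments. If $m(x,y,t)=m(x,y',t)$, then $[x,y]$ and $[x,y']$ have the same
length. If this length is positive they share a non-degenerate initial
subsegment, and hence they coincide.
\end{proof}

\noindent
In particular small balls are contractible. As $X$ is finite dimensional, it is
an ANR.

\vspace{0.2cm}
\noindent
Cohomology is \v{C}ech cohomology, with integer coefficients unless stated
otherwise. We use Alexandroff's theorem that a locally compact separable metric
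space of finite dimension has the same covering and integral cohomological
dimensions (see \cite{HW,Br}). Thus $H^{k}_c(W)=0$ for $k>n$ and every locally
compact $W\subset X$, while $H^n_c(V)\neq 0$ for some open $V\subset X$.

\subsection{Membranes}

\noindent
The next notion is a cohomological version of the irreducible membranes which
Bing and Borsuk used in their study of homogeneous spaces (\cite{BB}).

\begin{definition}
A nonempty locally compact subspace $W\subset X$ is a {\em membrane} if the
extension homomorphism $H^n_c(V)\to H^n_c(W)$ is non-zero for every nonempty
relatively open $V\subset W$.
\end{definition}

\noindent
A membrane has dimension $n$. Its nonempty relatively open subsets are again
membranes, and so is any subspace of $X$ homeomorphic to it.

\begin{lemma}\label{L:exist}
There exists a membrane.
\end{lemma}

\begin{proof}
Pick an open set $V_0$ and a non-zero class $\alpha\in H^n_c(V_0)$. By the
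continuity of \v{C}ech cohomology and Zorn's lemma, there is a minimal
relatively closed $W\subset V_0$ with $\alpha|_W\neq 0$. If $V\subset W$ is
relatively open and nonempty, then $\alpha$ vanishes on $W\sm V$. Hence
$\alpha|_W$ comes from $H^n_c(V)$.
\end{proof}

\begin{lemma}\label{L:stable}
Let $W$ be a membrane with compact closure $\overline W$, and let $y\in W$. Let
$g_t:\overline W\to X$ be a homotopy such that $g_0$ is the inclusion and
$y\notin g_t(\overline W\sm W)$ for all $t\in[0,1]$. Then
$y\in g_1(\overline W)$.
\end{lemma}

\begin{proof}
Suppose not. The set $A=\overline W\sm W$ is compact, because $W$ is locally
compact. So $y$ has an open neighborhood $V$ in $X$ which misses
$g_1(\overline W)$ and all the sets $g_t(A)$. Let $c:X\to V\cup\{\infty\}$
collapse $X\sm V$ to the point at infinity. Then $c\circ g_t$ is a homotopy of
maps $(\overline W,A)\to(V\cup\{\infty\},\infty)$ ending at the constant map.
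Therefore the homomorphism induced by $c\circ g_0$, namely the composition
\[ H^n_c(V)\longrightarrow H^n_c(V\cap W)\longrightarrow H^n_c(W), \]
is zero. The first arrow is the restriction to a closed subset of $V$, and it
is onto since $H^{n+1}_c(V\sm W)=0$. The second arrow is non-zero since $W$ is
a membrane. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:prolong}
Let $W$ be a union of membranes, $U$ a simple open set and $y\in W$. Suppose
that $\B(y,\varepsilon)\subset U$ and that $W\cap\B(y,\varepsilon)$ is compact.
Then for every $x\in U\sm\{y\}$ and $s\in[0,\varepsilon]$ there is exactly one
point $y_s$ with $d(y,y_s)=s$ and $y\in[x,y_s]$. Moreover $y_s\in W$.
\end{lemma}

\begin{proof}
Uniqueness holds because there are no ramifications. Let $T$ be the set of those
$s\in[0,\varepsilon]$ for which $y_s$ exists and lies in $W$. It contains $0$,
and it is closed by compactness. So it is enough to show that every $s\in T$
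with $s<\varepsilon$ is a limit of larger elements of $T$.

\vspace{0.2cm}
\noindent
Choose an arbitrarily small membrane $W'$ containing $y_s$ whose closure is a
compact subset of $W\cap B(y,\varepsilon)$. For $t<1$ close to $1$, the maps
$m(x,\cdot,\tau)$ with $t\leq\tau\leq 1$ keep $\overline{W'}\sm W'$ away from
$y_s$. By Lemma \ref{L:stable} we have $y_s=m(x,y',t)$ for some
$y'\in\overline{W'}$. Then $y'\neq y_s$, and $x,y,y_s,y'$ lie in this order on
$[x,y']$. Hence $s+d(y_s,y')\in T$.
\end{proof}

\subsection{The interior}

\begin{definition}
The {\em interior} $\Xo$ of $X$ is the union of all membranes. We set
$\del X=X\sm\Xo$.
\end{definition}

\begin{proposition}\label{P:interior}
\begin{enumerate}
\item Every membrane is open in $X$.
\item If $U$ is simple, $x\in U$ and $y\in U\cap\Xo$, then
$[x,y]\sm\{x\}\subset\Xo$.
\item $\Xo$ is open, dense and connected.
\end{enumerate}
\end{proposition}

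\begin{proof}
Let $W$ be a membrane and $y\in W$. Take $U$ and $\varepsilon$ as in Lemma
\ref{L:prolong}, and let $0<d(y,z)\leq\varepsilon$. The lemma prolongs $[z,y]$
beyond $y$ to a point $x\in U\sm\{y\}$. Now $z$ lies on the prolongation of
$[x,y]$ beyond $y$, so a second application of the lemma gives $z\in W$. This
proves (1).

\vspace{0.2cm}
\noindent
For $t>0$ the homothety $m(x,\cdot,t)$ embeds a compact neighborhood of $y$. It
therefore takes a small membrane containing $y$ to a membrane containing
$m(x,y,t)$, which proves (2).

\vspace{0.2cm}
\noindent
The set $\Xo$ is open by (1) and nonempty by Lemma \ref{L:exist}. By (2), a
simple open set which meets $\Xo$ lies in the closure of $\Xo$. This closure is
thus open, and so it is all of $X$. Again by (2), if $U$ is simple and nonempty
then $U\cap\Xo$ lies in a single component of $\Xo$. This defines a locally
constant surjection from $X$ onto the set of components of $\Xo$. Hence $\Xo$ is
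connected.
\end{proof}

\section{Small spheres}

\subsection{Polar coordinates}

\begin{definition}
The sphere $S(p,r)$, $r>0$, is {\em small} if $\B(p,10r)$ is compact and
contained in $U\cap\Xo$, for some simple open set $U$.
\end{definition}

\noindent
Fix a small sphere $S=S(p,r)$ and set $D=\B(p,2r)$. Let $y\in D$ and
$x\in U\sm\{y\}$. By Lemma \ref{L:prolong}, applied to $W=\Xo$, the segment
$[x,y]$ has a unique prolongation of length $4r$ beyond $y$. For
$-d(x,y)\leq t\leq 4r$ let $\Phi_x^t(y)$ be the point of the prolonged segment
at distance $d(x,y)+t$ from $x$. This point depends continuously on $(x,y,t)$.
For $t\leq 0$ this is Lemma \ref{L:m}. For $t\geq 0$ it holds because
$\Phi_x^t(y)$ is the only point $z$ of the compact set $\B(p,10r)$ with
$d(y,z)=t$ and $d(x,z)=d(x,y)+t$.

\vspace{0.2cm}
\noindent
The radial projection $\pi:D\sm\{p\}\to S$ is given by
$\pi(y)=\Phi_p^{\,r-d(p,y)}(y)$. Together with the distance from $p$ it defines
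a homeomorphism
\begin{equation}\label{E:polar}
B(p,2r)\sm\{p\}\cong S\times(0,2r),
\end{equation}
whose inverse is $(u,t)\mapsto\Phi_p^{\,t-r}(u)$. Consequently $S$ is a nonempty
compact ANR, and it is homeomorphic to all smaller spheres with the same center.

\vspace{0.2cm}
\noindent
Three points of $D$ are {\em collinear} if one of their triangle inequalities
is an equality.

\begin{lemma}\label{L:line}
\begin{enumerate}
\item If $x,y\in D$ are distinct, then the points of $D$ collinear with $x$ and
$y$ all lie on one segment.
\item Suppose that $a,b,x\in D$ are not collinear, and that $y\in D\sm\{x\}$ is
collinear with $b$ and $x$. Then $|d(a,x)-d(a,y)|<d(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $y^+=\Phi_x^{4r}(y)$ and $x^-=\Phi_{y^+}^{4r}(x)$. Let $z\in D$ be collinear
with $x$ and $y$. Then $z$ lies on $[x,y]$ or on a prolongation of it beyond one
of its ends. As $D$ has diameter at most $4r$ and prolongations are unique,
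$z\in[x^-,y^+]$. This proves (1).

\vspace{0.2cm}
\noindent
If equality held in (2), then both $a$ and $b$ would be collinear with $x$ and
$y$. By (1) the points $a,b,x$ would lie on one segment.
\end{proof}

\subsection{The structure at the boundary}

\begin{proposition}\label{P:cone}
Every point of $\del X$ has a neighborhood homeomorphic to $V\times(0,1]$,
where $V$ is an open subset of a small sphere. If $X$ is compact and strongly
convex, then it is homeomorphic to the cone over any of its small spheres.
\end{proposition}

\begin{proof}
We prove both claims at once. For the first, let $x\in\del X$ and choose a
compact ball $N=\B(x,\delta)$ inside a simple open set $U$. Then choose
$p\in\Xo\cap B(x,\delta)$ and a small sphere $S=S(p,r)$ with
$\B(p,10r)\subset{\rm int}(N)$. For the second claim take $N=U=X$ and any small
sphere $S=S(p,r)$.

\vspace{0.2cm}
\noindent
For $u\in S$, the segments in $N$ which start at $p$ and pass through $u$ are
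nested. By compactness there is a longest one, $[p,e(u)]$. By Lemma
\ref{L:prolong} its endpoint lies in the closed set
\[ Z=N\sm\bigl(\Xo\cap{\rm int}(N)\bigr). \]
Let $V$ be the set of those $u\in S$ for which $[p,e(u)]\subset{\rm int}(N)$.
If $u\in V$, then $e(u)$ is the only point of $[p,e(u)]$ in $Z$, by Proposition
\ref{P:interior}(2).

\vspace{0.2cm}
\noindent
Let $u_k\to u\in V$, and suppose that $e(u_k)\to z$. Then $z\in Z$, and $[p,z]$
is a segment in $N$ through $u$. Hence $z\in[p,e(u)]$, and so $z=e(u)$. Thus
$e$ is continuous at the points of $V$. By Lemma \ref{L:m} it follows that $V$
is open.

\vspace{0.2cm}
\noindent
The radial projection extends continuously to $U\sm\{p\}$ by the formula
$\pi(y)=m(p,y,r/d(p,y))$ for $d(p,y)\geq r$. The map
$(u,t)\mapsto m(p,e(u),t)$ takes $V\times(0,1]$ onto the open set
\[ \Omega=\{y\in U\sm\{p\}\mid [p,y]\subset{\rm int}(N),\ \pi(y)\in V\}. \]
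It has the continuous inverse
$y\mapsto\bigl(\pi(y),\,d(p,y)/d(p,e(\pi(y)))\bigr)$.

\vspace{0.2cm}
\noindent
In the first case $[p,x]\subset{\rm int}(N)$, and by Proposition
\ref{P:interior}(2) this segment cannot be prolonged beyond $x$ within $N$. So
$e(\pi(x))=x$ and $x\in\Omega$. In the second case $V=S$ and $\Omega=X\sm\{p\}$.
Then $X$ is the one-point compactification of $S\times(0,1]$, which is the cone
over $S$.
\end{proof}

\subsection{Two deformations}

\noindent
Let $S=S(p,r)$ be small and fix $q\in S$. Its {\em antipode} is
$q'=\Phi_q^r(p)\in S$, and the antipode of $q'$ is $q$. Consider the function
\[ f:S\to[0,2r],\qquad f(x)=d(q,x). \]
It takes the value $0$ only at $q$ and the value $2r$ only at $q'$. So for $x$
in $S^*=S\sm\{q,q'\}$ the points $p,q,x$ are not collinear.

\vspace{0.2cm}
\noindent
If $x\in S\sm\{q'\}$, then $[x,q]$ lies in $D\sm\{p\}$. For $s\in[0,1]$ we may
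therefore define
\[ C_s(x)=\pi(m(x,q,s))\quad(x\in S\sm\{q'\}),\qquad
   E_s(x)=\pi\bigl(\Phi_q^{sr/2}(x)\bigr)\quad(x\in S\sm\{q\}). \]
Both homotopies start at the identity. Moreover $C_s$ fixes $q$, $E_s$ fixes
$q'$, and $C_1$ is constant.

\begin{lemma}\label{L:push}
If $x\in S^*$ and $s>0$, then $f(C_s(x))<f(x)<f(E_s(x))$.
\end{lemma}

\begin{proof}
Let $y$ be $m(x,q,s)$ or $\Phi_q^{sr/2}(x)$. By Lemma \ref{L:line}(2),
\[ d(y,\pi(y))=|d(p,y)-d(p,x)|<d(x,y). \]
On the other hand $d(q,y)=f(x)-d(x,y)$ in the first case, and
$d(q,y)=f(x)+d(x,y)$ in the second. The triangle inequality gives the claim.
\end{proof}

\noindent
In particular $C$ contracts $S\sm\{q'\}$ within itself. As every point of $S$ is
an antipode, the complement of any point of $S$ is contractible.

\subsection{The homology of small spheres}

\noindent
We use Borel-Moore homology, for which we refer to \cite[Chapter V]{Br}. For a
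locally compact space $Y$, let $\HH_j(Y)$ denote its local homology sheaves. If
$Y$ is a finite dimensional ANR, their stalks are the singular groups
$H_j(Y,Y\sm\{y\})$. The argument below is an instance of Bredon's criterion for
spaces with locally constant homology sheaves (\cite[V.16]{Br}).

\begin{proposition}\label{P:homology}
A small sphere $S$ is an orientable homology $(n-1)$-manifold with the homology
of $S^{n-1}$.
\end{proposition}

\begin{proof}
The complement of each point of $S$ is connected. So either $S$ is connected or
it has two points. The latter is excluded by (\ref{E:polar}), since nonempty
open subsets of $\Xo$ have dimension $n\geq 2$.

\vspace{0.2cm}
\noindent
Take coefficients in $\Z$ or in a field $k$. For all $u\in S$ the map
$\widetilde H_j(S)\to H_j(S,S\sm\{u\})$ is an isomorphism, because $S\sm\{u\}$
is contractible. Hence $\HH_j(S)$ is the constant sheaf with stalk
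$\widetilde H_j(S)$. These groups are finitely generated, and they vanish for
large $j$.

\vspace{0.2cm}
\noindent
Over a field, the spectral sequence of the homology sheaves (\cite[V.8]{Br})
therefore reads
\[ E_2^{i,j}=H^i(S;k)\otimes\widetilde H_j(S;k)\ \Longrightarrow\ H_{j-i}(S;k), \]
with differentials $E_\ell^{i,j}\to E_\ell^{i+\ell,\,j+\ell-1}$. As
$H_0(S;k)\neq 0$, the reduced homology is non-zero. Let $a\geq 1$ and $b$ be the
least and the greatest degree in which it is non-zero. No differential enters or
leaves $E^{b,a}$, so $H_{a-b}(S;k)\neq 0$ and $a=b$. Then
$k=H_0(S;k)\cong H^a(S;k)\otimes\widetilde H_a(S;k)$, and the reduced homology
has total dimension one.

\vspace{0.2cm}
\noindent
This holds for every field. By universal coefficients, $\widetilde H_*(S;\Z)$ is
a copy of $\Z$ in a single degree $a$, and $S$ is an orientable homology
$a$-manifold. By Poincar\'e duality $S\times(0,2r)$ has cohomological dimension
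$a+1$. Now (\ref{E:polar}) gives $a+1=n$.
\end{proof}

\section{The 4-dimensional case}

\noindent
We keep the notation of the previous section. For $0<c<2r$ set $L_c=f^{-1}(c)$.

\subsection{Regularity of the level sets}

\begin{lemma}\label{L:ulc}
Let $V_1$ be a neighborhood of a point $x_0$ in $S^*$. There is a neighborhood
$V_0$ of $x_0$ with the following property. Whenever $V_0\cap\{f\leq c\}$ is
nonempty, its inclusion in $V_1$ is null-homotopic by a homotopy which lies in
$\{f<c\}$ at all positive times. The same holds with the inequalities reversed.
\end{lemma}

\begin{proof}
Choose $s>0$ and a neighborhood $V_2$ of $x_0$ such that $C_t(V_2)\subset V_1$
for all $t\leq s$. Since $f(C_s(x_0))<f(x_0)$, we can shrink $V_2$ so that
\[ \sup f(C_s(V_2))<\inf f(V_2). \]
Let $V_0$ be a neighborhood of $x_0$ which is contracted in $V_2$ by a homotopy
$K_t$. Apply first $C_t$, $0\leq t\leq s$, and then $C_s\circ K_t$. By Lemma
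\ref{L:push}, the first stage moves $V_0\cap\{f\leq c\}$ into $\{f<c\}$ at all
positive times. The second stage stays in $\{f<c\}$, because
$\inf f(V_2)\leq c$. For the reversed inequalities use $E$ in place of $C$, and
intersect the two neighborhoods.
\end{proof}

\begin{lemma}\label{L:regular}
The map $f:S^*\to(0,2r)$ is proper, open and onto, and its fibers are locally
connected. Furthermore, every open neighborhood $V$ of a point $x_0\in S^*$
contains a neighborhood $V_0$ such that, for all $c$, any two points of
$V_0\cap L_c$ are joined by a path in $V\cap L_c$.
\end{lemma}

\begin{proof}
The map is proper and onto because $S$ is compact and connected. It is open by
Lemma \ref{L:push}.

\vspace{0.2cm}
\noindent
Take a neighborhood $V_1$ of $x_0$ which is contractible in $V$, and then $V_0$
as in Lemma \ref{L:ulc}. Two points $a,b\in V_0\cap L_c$ are joined in $V_1$ by
a path whose interior lies in $\{f<c\}$, and by another one whose interior lies
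in $\{f>c\}$. Together these paths bound a singular disk $g:D^2\to V$.

\vspace{0.2cm}
\noindent
The compact set $g^{-1}(L_c)$ meets $\del D^2$ in exactly two points. If they
belonged to different components of $g^{-1}(L_c)$, some path in
$D^2\sm g^{-1}(L_c)$ would join the two complementary arcs of $\del D^2$. This
contradicts the intermediate value theorem for $f\circ g$. So $a$ and $b$ lie in
a continuum contained in $V\cap L_c$.

\vspace{0.2cm}
\noindent
It follows that the compact metric space $L_c$ is locally connected. The
components of its open subsets are then path connected, which gives the last
claim.
\end{proof}

\begin{proposition}\label{P:level}
Each $L_c$ is an orientable homology $(n-2)$-manifold with the cohomology of
$S^{n-2}$.
\end{proposition}

\begin{proof}
Let $y\in L_c$ and let $V$ run over its open neighborhoods in $S$. Set
$V^-=V\cap\{f<c\}$ and $V^+=V\cap\{f>c\}$. These sets are nonempty by Lemma
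\ref{L:push}. Poincar\'e duality in $V\sm L_c$ turns the Borel-Moore sequence of
the closed subset $V\cap L_c$ into
\[ \cdots\to H^{BM}_j(V\cap L_c)\to H^{BM}_j(V)\to
H^{n-1-j}(V^-)\oplus H^{n-1-j}(V^+)\to\cdots \]
Pass to the direct limit over $V$. By Lemma \ref{L:ulc}, the limit of
$H^i(V^\pm)$ is $\Z$ for $i=0$ and zero otherwise. The limit of $H^{BM}_j(V)$ is
$\Z$ for $j=n-1$ and zero otherwise, and the fundamental class maps to $(1,1)$.
Thus $\HH_j(L_c)=0$ for $j\neq n-2$. The stalk of $\HH_{n-2}(L_c)$ at $y$ is
$\Z$, generated by the boundary of the fundamental class of $\{f<c\}$. As this
class does not depend on $y$, the sheaf $\HH_{n-2}(L_c)$ is constant.

\vspace{0.2cm}
\noindent
The set $\{f\leq c\}$ is contracted within itself by $C$. The set $\{f\geq c\}$
is preserved by $E$, and $f\circ E_1-f$ has a positive lower bound on each
compact subset of $S^*$. So a high iterate of $E_1$ takes $\{f\geq c\}$ into any
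given neighborhood of $q'$. Since $S$ is locally contractible, $\{f\geq c\}$ is
contractible too. The Mayer-Vietoris sequence of these two closed sets now gives
$\widetilde H^j(L_c)\cong\widetilde H^{j+1}(S)$.
\end{proof}

\subsection{Proof of Theorems \ref{T:cell} and \ref{T:local}}

\noindent
We need two classical facts about surfaces.

\begin{itemize}
\item (Wilder, see \cite[V.16.32]{Br}.) A compact, metrizable, locally
connected, finite dimensional homology $2$-manifold is a closed surface.
\item (Hamstrom and Dyer, \cite{HD,DH}.) Let $g$ be a continuous open map of a
compact metric space onto a closed interval, all of whose fibers are
homeomorphic to $S^2$. Suppose that $g$ is {\em $0$-regular}: every neighborhood
$V$ of a point contains a neighborhood $V_0$ such that any two points of $V_0$
in the same fiber are joined by a path which lies in that fiber and in $V$. Then
$g$ is a locally trivial bundle.
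\end{itemize}

\begin{proposition}\label{P:S3}
If $n=4$, then every small sphere is homeomorphic to $S^3$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:regular}, Proposition \ref{P:level} and the first fact, each
$L_c$ is a closed surface with the cohomology of $S^2$. So it is a $2$-sphere.
By Lemma \ref{L:regular} the second fact applies to $f$ over every compact
subinterval of $(0,2r)$. Hence there is a homeomorphism
$S^*\cong S^2\times(0,2r)$ which turns $f$ into the second projection. The sets
$\{f<\varepsilon\}$ and $\{f>2r-\varepsilon\}$ form neighborhood bases of $q$
and $q'$. Therefore $S$ is the suspension of $S^2$.
\end{proof}

\noindent
Every point of $\Xo$ lies on a small sphere centered at a nearby point. By
(\ref{E:polar}) and Proposition \ref{P:S3} it has a neighborhood homeomorphic to
$\R^4$. By Proposition \ref{P:cone}, every point of $\del X$ has a neighborhood
homeomorphic to an open subset of $S^3\times(0,1]$. This proves Theorem
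\ref{T:local}. If $X$ is compact and strongly convex, the same proposition
identifies it with the cone over $S^3$. This proves Theorem \ref{T:cell}. \qed

\section{Higher dimensions}

\subsection{The local homogeneity of small spheres}

\noindent
Call the ball $B=B(o,\rho)$ {\em tiny} if $S(o,10\rho)$ is small. Then Lemma
\ref{L:line} holds in $\B(o,20\rho)$. For distinct $p,x\in B$ the sphere
$S(p,d(p,x))$ is small, and we denote by $G(p,x)$ the homeomorphism type of its
germ at $x$.

\begin{proposition}\label{P:homog}
The germs of all small spheres, at all of their points, are homeomorphic.
\end{proposition}

\begin{proof}
We first move the center of the sphere, inside a tiny ball $B$.

\begin{lemma}
If $p_1,p_2,x\in B$ are not collinear, then $G(p_1,x)=G(p_2,x)$.
\end{lemma}

\begin{proof}
Set $\varphi(y)=d(p_1,y)-d(p_2,y)$ and $H=\varphi^{-1}(\varphi(x))$. In the polar
coordinates (\ref{E:polar}) around $p_1$, choose a product neighborhood
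$V\times[t_0,t_1]$ of $x$ in $B$ containing no point collinear with $p_1$ and
$p_2$. By Lemma \ref{L:line}(2), $\varphi$ is strictly increasing in the second
coordinate. After shrinking $V$ we have $\varphi<\varphi(x)$ on $V\times\{t_0\}$
and $\varphi>\varphi(x)$ on $V\times\{t_1\}$. Then $H$ meets $V\times[t_0,t_1]$
in the graph of a continuous function on $V$. So the germ of $H$ at $x$ has type
$G(p_1,x)$. Exchanging $p_1$ and $p_2$ does not change $H$, so this germ also has
type $G(p_2,x)$.
\end{proof}

\noindent
Since $B$ has dimension $n\geq 2$, it is not covered by two segments. Given
$p_1,p_2\in B\sm\{x\}$, Lemma \ref{L:line}(1) therefore provides a point
$p_3\in B$ such that neither $p_1,p_3,x$ nor $p_2,p_3,x$ are collinear. Hence
$G(p,x)=G(x)$ does not depend on $p$.

\vspace{0.2cm}
\noindent
Next let $x,x'\in B$ be distinct, and prolong $[x',x]$ slightly beyond $x$ to a
point $p\in B$. The radial projection from $p$ is a homeomorphism between the
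spheres through $x'$ and through $x$, and it takes $x'$ to $x$. So
$G(x)=G(x')$.

\vspace{0.2cm}
\noindent
Thus $G$ is constant on each tiny ball. As $\Xo$ is connected and covered by tiny
balls, the constant is the same for all of them. Finally, every small sphere is
homeomorphic to a concentric sphere which lies in a tiny ball with the same
center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:structure}]
Let $S$ be any small sphere. Its stated properties are Propositions
\ref{P:homology} and \ref{P:homog}. Assertions (1) and (2) follow from
(\ref{E:polar}) and Propositions \ref{P:cone} and \ref{P:homog}.

\vspace{0.2cm}
\noindent
If $S$ has a Euclidean point, then it is a closed connected $(n-1)$-manifold, by
local homogeneity. For $n=2$ it is a circle. For $n\geq 3$ it is simply connected
by van Kampen's theorem, since the complement of a point is contractible. So $S$
is a homotopy sphere, and (3) follows from the topological Poincar\'e conjecture,
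which holds in all dimensions (\cite{Ne,Fr,MT}).
\end{proof}

\subsection{Proof of Theorem \ref{T:convex}}

\noindent
By Theorem \ref{T:structure} it suffices to find a Euclidean point on some small
sphere. As $\Xo$ is open and dense, there is a tiny ball $B=B(o,\rho)$ with
$\B(o,100\rho)\subset O$. We begin with an observation which, for $G$-spaces, is
due to Busemann (\cite{Bu}).

\begin{lemma}\label{L:strict}
Let $p\in B$, let $x,y\in\B(o,3\rho)$ be distinct, and set $z=m(x,y,1/2)$. Then
$d(p,z)<\max\{d(p,x),d(p,y)\}$.
\end{lemma}

\begin{proof}
Suppose that $d(p,x)\leq d(p,z)$ and $d(p,y)\leq d(p,z)$. Then $z\neq p$. Prolong
$[z,p]$ beyond $p$ to a point $p'\in B\sm\{p\}$. We have
\[ d(p',x)\leq d(p',p)+d(p,x)\leq d(p',p)+d(p,z)=d(p',z). \]
If equality held throughout, then $x$ and $z$ would be the ends of two
prolongations of $[p',p]$ of the same length, and so $x=z$. Hence
$d(p',x)<d(p',z)$, and likewise $d(p',y)<d(p',z)$. This contradicts the
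hypothesis of the theorem.
\end{proof}

\noindent
Let $P=(p_0,\dots,p_k)$ be a tuple of points of $B$, and let
$\lambda=(\lambda_0,\dots,\lambda_k)$ lie in the standard simplex $\Delta^k$. Set
\[ h_\lambda(x)=\max_i\,\lambda_i\,d(p_i,x). \]
If $\lambda_j$ is a largest weight, then $h_\lambda(x)\leq h_\lambda(p_j)$ implies
that
\begin{equation}\label{E:near}
d(p_j,x)\leq{\rm diam}(P).
\end{equation}
So $h_\lambda$ attains its minimum on $X$, and does so only in the compact set
$\B(o,3\rho)$. By Lemma \ref{L:strict} it would take a smaller value at the
midpoint of two distinct minimum points. Hence the minimum point $b_P(\lambda)$
is unique, and by compactness it depends continuously on $\lambda$. It is not
affected by omitting from $P$ the points of weight zero. Write
$\Pi_P=b_P(\Delta^k)$.

\begin{lemma}\label{L:inj}
The map $F=(d(p_1,\cdot),\dots,d(p_k,\cdot))$ embeds $\Pi_P$ in $\R^k$.
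\end{lemma}

\begin{proof}
As $\Pi_P$ is compact, it is enough to prove injectivity. Let $x,y\in\Pi_P$
satisfy $F(x)=F(y)$, with, say, $d(p_0,x)\leq d(p_0,y)$. Write $y=b_P(\lambda)$.
Then $h_\lambda(x)\leq h_\lambda(y)$, and hence $x=y$.
\end{proof}

\begin{lemma}\label{L:fat}
There is a tuple $P$ with $k\leq n$ such that $\Pi_P\cap B$ has nonempty
interior.
\end{lemma}

\begin{proof}
Choose a membrane $W$ with compact closure in $B$, and a ball
$B(y_0,5\varepsilon)\subset W$. Cover $\overline W$ by finitely many nonempty
relatively open sets $V_i$ of diameter less than $\varepsilon$, with no point in
more than $n+1$ of them. Pick points $p_i\in V_i$, forming a tuple $Q$, and a
partition of unity $\lambda=(\lambda_i)$ subordinate to this cover. Define
$g:\overline W\to X$ by $g(x)=b_Q(\lambda(x))$.

\vspace{0.2cm}
\noindent
At a given $x$ there are at most $n+1$ points $p_i$ of positive weight, and they
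lie within $\varepsilon$ of $x$. Applying (\ref{E:near}) to these points gives
$d(x,g(x))\leq 3\varepsilon$. So the homotopy $m(x,g(x),t)$ keeps
$\overline W\sm W$ outside $B(y_0,\varepsilon)$. By Lemma \ref{L:stable} the
image of $g$ contains $B(y_0,\varepsilon)$. This ball is then covered by finitely
many compact sets $\Pi_P$, where $P$ is a subtuple of $Q$ with at most $n+1$
entries. One of them contains a nonempty open subset of the ball.
\end{proof}

\noindent
Take $P$ as in Lemma \ref{L:fat}, and let $V\subset\Pi_P\cap B$ be a nonempty
open set which misses the points of $P$. It has dimension $n$, and $F$ embeds it
in $\R^k$. Hence $k=n$. Moreover $F(V)$ has an interior point, like every
$n$-dimensional subset of $\R^n$ (\cite[Theorem IV.3]{HW}). After shrinking $V$
we may thus assume that $F$ is a homeomorphism of $V$ onto an open subset of
$\R^n$.

\vspace{0.2cm}
\noindent
For $x\in V$, the small sphere $S(p_1,d(p_1,x))$ meets $V$ in a level set of the
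first coordinate of this chart. So $x$ is a Euclidean point of that sphere, and
Theorem \ref{T:convex} follows. \qed

\end{document}
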